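# Vortex cycling and its threshold in a weakly interacting three-dimensional condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the three-dimensional Gross-Pitaevskii equation that a rotating Gaussian beam can draw a single vortex into a ground-state condensate and cycle it repeatedly between the edge and the centre. The result holds at weak coupling $g$, for every trap anisotropy, when the beam is raised slowly and its speed is then changed once. We obtain the vortex trajectory, the period and the critical speed with controlled errors. The least beam height that gives complete cycling is of order $g^2$, with an explicit sharp coefficient, whereas the two-state model requires a height of order $g$.

Stirring is a standard way of making vortices in trapped condensates [1]. Several mechanisms by which a vortex might enter without dissipation have been studied, among them resonant transfer [2], dynamical instability [3] and level crossing under a swept beam [4]. These studies rest on simulations, linear stability analysis or truncation to a few modes.

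Caradoc-Davies, Ballagh and Blakie [5], extending a two-dimensional study [6], found numerically that an off-axis beam makes one vortex cycle in and out of a three-dimensional condensate. They described this as a nonlinear Rabi oscillation between two states, in which the beam must be strong enough to overcome an energy barrier. Here we derive vortex cycling from the untruncated equation in the weak-coupling limit. We confirm their critical speed, and we show that cycling persists for beams parametrically weaker than their model allows. We know of no earlier proof of cycling or determination of its threshold.

Much is known about the unstirred gas in this limit. In the lowest Landau level (LLL), the least energy at angular momentum $0\le\ell\le1$ is linear in $\ell$ [7], and the minimizers are explicit, orbitally stable one-vortex states [8–10]. Second-order corrections have been calculated near $\ell=0$ and $\ell=1$ [11,12], and weak quadrupolar deformations have also been studied [13]. We show that a stirred condensate reaches this family from the vortex-free state and then moves along it.

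In the units of Ref. [5], and in the frame of a beam rotating at speed $\omega$, the Gross-Pitaevskii (GP) equation is

$$
i\partial_t\psi=\mathcal H(\psi)\equiv\left[H-\omega L+W+C|\psi|^2\right]\psi,\qquad \|\psi\|=1. \tag{1}
$$

Here $H=-\nabla^2+(x^2+y^2+\lambda^2z^2)/4-1-\lambda/2$, and $L=L_z$. Solutions exist globally in the energy space, with norm $\|v\|_\Sigma^2=\langle v,(H+1)v\rangle$ [14]. The beam is

$$
W=W_0e^{-4[(x-\rho_s)^2+y^2]/w_s^2},\qquad \tfrac9{32}\le\rho_s^2<4+\tfrac12w_s^2 . \tag{2}
$$

This range allows any width and includes the geometry $\rho_s=2$, $w_s=4$ of Ref. [5].

Let $\phi_0$ be the ground state of $H$, and define

$$
\zeta=\frac{x+iy}{\sqrt2},\quad s=\frac{\rho_s}{\sqrt2},\quad \gamma=\frac8{8+w_s^2},\quad \sigma=\gamma s,\quad \Delta=\sigma^2-\gamma .
$$

Condition (2) says that $s\ge3/8$ and $\sigma^2<2\gamma$. The interaction and beam energies, and their ratios, are

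$$
g=C\!\int\phi_0^4=\frac{C\sqrt\lambda}{(4\pi)^{3/2}},\qquad \epsilon=\int W\phi_0^2=W_0(1-\gamma)e^{-\gamma s^2},\qquad \eta=\frac\epsilon g,\qquad \kappa=\frac{\beta g^2}{\epsilon}.
$$

The constant $\beta$ and a reference speed $\omega_0$ are given by

$$
\beta=S[\beta_j],\qquad \omega_0=1-\frac g4+g^2S[\alpha_j],\qquad
S[x_j]=\sum_{\substack{j,k\ge0\\ j+k>0}}\binom{2k}{k}\frac{4^{-j}16^{-k}x_j}{2j+2\lambda k}, \tag{3}
$$

where $\alpha_j=1-(j+1)(j-2)^2/16$ and $\beta_j=(j+1)^2(j+2)/16-j(j-1)$. We show below that $\beta>0$.

The one-vortex states of Refs. [8–10] are

$$
u_b=\sqrt n\,[\zeta-(1+n)b]\,e^{n\bar b\zeta-n^2|b|^2/2}\phi_0,\qquad b=|b|e^{i\theta},\quad n=\frac1{1+|b|^2}. \tag{4}
$$

The state $u_b$ has a straight vortex line at $\zeta_v=(1+n)b$ and angular momentum $\ell=n^2$. It is the central vortex when $b=0$, and it tends to $\phi_0$, up to a phase, as $b\to\infty$. The motion of the vortex will be governed by

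$$
\dot\ell=-\epsilon\,\partial_\theta h,\qquad \dot\theta=\epsilon\,\partial_\ell h,\qquad h=U(n,\theta)+\kappa n^2(1-n)-dn^2, \tag{5}
$$

where $\omega=\omega_0+\epsilon d$ and

$$
U=e^q\left[1+\sigma^2n-\gamma n^2-(1+\gamma n)q\right],\qquad q=\gamma(2s\sqrt m\cos\theta-m),\quad m=n(1-n). \tag{6}
$$

We also put

$$
F(n)=1+\Delta n^2-U(n,0),\qquad \kappa_c=\min_{0<n<1}\frac{F(n)}{n^2(1-n)},\qquad R(n)=\frac{F(n)-\kappa n^2(1-n)}{1-n^2}. \tag{7}
$$

We shall see that the minimum is positive and is attained, say at $n_*$.

The condensate starts in the exact GP ground state, with no beam. During $-T\le t\le0$ the beam rotates at speed $\omega_0-\Lambda\epsilon$ while its height rises linearly to $W_0$. At $t=0$ the speed is changed to $\omega_0+\epsilon d$, with $|d|\le\Lambda$, and is then held fixed.

To state the result, fix $\lambda>0$ and a beam geometry satisfying (2). Confine $\kappa$ to a compact subset of $[0,\infty)$ that excludes $\kappa_c$, and fix any sufficiently large $\Lambda$. Then the following hold for all sufficiently small $\eta$ and all $T\ge T_0(g,\epsilon)$.

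(i) There is a constant $c$ such that

$$
\min_\varphi\|\psi(t)-e^{i\varphi}u_{b(t)}\|_\Sigma\le c\,\eta\,e^{c\epsilon t}\qquad\text{for}\quad 0\le\epsilon t\le\frac{\ln(1/\eta)}{2c}. \tag{8}
$$

Here $b(t)$ solves (5), starting from a point $b_0>0$ far outside the cloud, with $n_0\sim\sigma^2/2\Lambda$ for large $\Lambda$.

(ii) Uniformly for all $t\ge0$, the $\Sigma$ distance from $\psi(t)$ to the family $\{e^{i\varphi}u_b\}$ tends to zero with $\eta$.

(iii) If $\kappa<\kappa_c$, the orbit $b(t)$ reaches the centre if and only if the speed is

$$
\omega_c=\omega_0+\epsilon d_c,\qquad d_c=\Delta+R(n_0)=\Delta+O(1/\Lambda). \tag{9}
$$

The orbit is then periodic, and $\ell$ runs monotonically from $n_0^2$ to $1$ and back. Estimate (8) covers a number of cycles of order $\ln(1/\eta)$. If the beam is removed after half a period, the condensate stays within $o(1)$ of the central vortex, up to a phase, for all later times.

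(iv) If $\kappa>\kappa_c$, the orbit misses the centre for every $d$. For $d\le d_c$, the GP solution has $\langle L\rangle<n_*^2<1$ for all $t\ge0$.

The threshold height for complete cycling is therefore

$$
W_c=\frac{\beta\,e^{\gamma s^2}}{(1-\gamma)\,\kappa_c}\,g^2 . \tag{10}
$$

The simulations of Ref. [5] use strong coupling ($g\approx38$ in the oblate trap) and a fast ramp at constant speed. Our proof does not cover that case, and it gives no numerical value for $T_0$ or for the allowed size of $\eta$.

The proof first finds the energy on and near the family (4), and then derives and analyses Eq. (5). The ramp is treated last. Throughout, $(u,v)=\mathrm{Re}\langle u,v\rangle$, and $c,c'$ denote positive constants that may change from line to line. Our hypotheses give $g=O(\eta)$ and $g^2=O(\epsilon)$.

We begin with the structure of the energy. The operator $D=H-L$ has eigenvalues $2j+\lambda k$, with $j,k\ge0$. Its kernel is the LLL, consisting of the states $f(\zeta)\phi_0$ with $f$ entire, and $\Pi$ denotes the projector onto it. Put $N(\psi)=|\psi|^2\psi/\int\phi_0^4$ and $I=(\psi,N(\psi))$. For a steady beam, Eq. (1) conserves

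$$
K=\langle D\rangle+(1-\omega)\langle L\rangle+\tfrac g2I+\langle W\rangle .
$$

For a normalized LLL state, set $\zeta_{1,2}=(Z\pm w)/\sqrt2$ and expand

$$
f(\zeta_1)f(\zeta_2)=\sum_{k\ \mathrm{even}}F_k(Z)\,w^k/\sqrt{k!}.
$$

In the Gaussian norm, $\sum\|F_k\|^2=1$ and $\|F_0\|^2=I$. Applying $\partial_w$ gives $\sum k\|F_k\|^2=\langle L\rangle-|\langle\zeta\rangle|^2$. Hence

$$
G\equiv I+\tfrac12\langle L\rangle-1=\tfrac12|\langle\zeta\rangle|^2+\sum_{k\ge4}\left(\tfrac k2-1\right)\|F_k\|^2 . \tag{11}
$$

This is the mean-field form of the positivity behind Ref. [7].

If $G=0$, then $f(\zeta_1)f(\zeta_2)$ is at most quadratic in $w$. So $f$ has at most one zero, and by Hadamard's theorem it is an affine function times the exponential of a linear one. It is thus obtained from an affine function by a magnetic translation, $f(\zeta)\mapsto f(\zeta-\zeta_0)e^{\bar\zeta_0\zeta-|\zeta_0|^2/2}$. The condition $\langle\zeta\rangle=0$ fixes $\zeta_0$. The zeros of $G$ are therefore $\phi_0$ and the states (4), up to phase. As minimizers they satisfy $\Pi N(u_b)+Lu_b/4=\mu_bu_b$.

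We need to know that this minimum is nondegenerate transverse to the family. By (11), a null vector $f_1\phi_0\perp u_b$ of the Hessian leaves $\langle\zeta\rangle$ unchanged to first order and makes $f(\zeta_1)f_1(\zeta_2)+f_1(\zeta_1)f(\zeta_2)$ at most quadratic in $w$. In the second condition we may remove the exponential and shift the origin, so that $f=\zeta$. The coefficients of $w^4$ and $w^6$ then give

$$
\zeta f_1^{(4)}=4f_1^{(3)},\qquad \zeta f_1^{(6)}=6f_1^{(5)} .
$$

The first equation gives $f_1^{(3)}\propto\zeta^4$, and the second forces $f_1^{(3)}=0$.

Orthogonality to $u_b$ leaves four real dimensions. These include the two magnetic translations, which change $\langle\zeta\rangle$ independently, so the null space is just the two-dimensional tangent space of the family. The Hessian is a positive multiple of $L$ plus a bounded operator, and so has discrete spectrum. It is consequently coercive in $\Sigma$ on any closed complement of the tangent space.

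We next calculate the energy along the family. Define

$$
\Phi_b=\frac{u_b+g\xi_b}{\|u_b+g\xi_b\|},\qquad \xi_b=-D^{-1}(1-\Pi)N(u_b).
$$

These are Schwartz functions depending smoothly on $b$. Substitution gives

$$
\mathcal H(\Phi_b)=g\mu_b\Phi_b+r_b,\qquad r_b=O(\epsilon), \tag{12}
$$

$$
K(\Phi_b)=\tfrac g2+\left(1-\tfrac g4-\omega\right)n^2+(u_b,Wu_b)-g^2J+O(g\epsilon),
$$

where $J=-(N(u_b),\xi_b)$. Both estimates hold together with their $b$ derivatives, uniformly for bounded $b$. A Gaussian integral gives

$$
(u_b,Wu_b)=W_0(1-\gamma)\,n\left[|(1+\gamma n)b-\sigma|^2+1-\gamma\right]e^{-\gamma|s-nb|^2}=\epsilon U .
$$

The quantity $J$ is invariant under rotations and magnetic translations, so we may evaluate it for $f=\sqrt{1-n}+\sqrt n\,\zeta$. The function $N(f\phi_0)$ factorizes. By Mehler's formula, its axial factor has weight $\binom{2k}k16^{-k}$ in oscillator level $2k$. Its transverse factor is $2f^2\bar fe^{-|\zeta|^2}$ times the ground state, and the Landau-level lowering operator acts on this prefactor as $\partial_{\bar\zeta}$.

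For a polynomial $P$, the LLL projection sends $2P(\zeta)e^{-|\zeta|^2}$ to $P(\zeta/2)$, and $2\bar\zeta P(\zeta)e^{-|\zeta|^2}$ to $P'(\zeta/2)/2$. The weight in Landau level $j$ is therefore $t_j=\|P_j(\zeta/2)\|^2/j!$, with

$$
P_j=\sqrt{1-n}\,\zeta^jf^2+n\zeta^jf-\tfrac j2\sqrt n\,\zeta^{j-1}f^2 .
$$

Using $\|\zeta^k\|^2=k!$, we find

$$
\begin{aligned}
4^jt_j&=jn(1-n)^2+(1-n)(1-jn)^2+\tfrac{j+1}4\,n\left(2-n-\tfrac{jn}2\right)^2+\tfrac{(j+1)(j+2)}{16}\,n^2(1-n)\\
&=1-\alpha_jn^2-\beta_jn^2(1-n).
\end{aligned}
$$

Thus $J=S[4^jt_j]$, and

$$
K(\Phi_b)=\tfrac g2-g^2S[1]+\epsilon h(b)+O(g\epsilon). \tag{13}
$$

To see that $\beta>0$, note that $\beta_0,\beta_2>0$, that $\beta_1/4=3/16$, and that $\beta_j\ge-6$ for every $j$. For each $k$, the terms with $j\ge3$ have larger denominators than the term $j=1$, and their negative numerators total at most $6\sum_{j\ge3}4^{-j}=1/8$ in magnitude. In a very oblate trap, $\beta\to\frac{65}{864}+\frac1{16}\ln\frac43$ [15].

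We now derive the motion, using the symplectic decomposition familiar from soliton dynamics [16]. Let

$$
\tau_j=\partial_j\Phi_b-\langle\Phi_b,\partial_j\Phi_b\rangle\Phi_b,
$$

where $j$ labels the two real components of $b$. Up to a phase, $u_b=e^{-i\theta L}u_{|b|}$. In the coordinates $(\ell,\theta)$ this gives $2(\tau_\ell,i\tau_\theta)=1+O(g)$. Since $d\ell\wedge d\theta=-4n^3\,db_1\wedge db_2$, the matrix $(\tau_j,i\tau_k)$ is invertible for bounded $b$, including $b=0$.

By the implicit function theorem, a state near a bounded part of the family has a locally unique representation

$$
\psi=e^{i\varphi}(\Phi_b+v),\qquad (\Phi_b,iv)=(\tau_j,iv)=0 . \tag{14}
$$

Normalization gives $(\Phi_b,v)=-\|v\|^2/2$. With the symmetric real-linear operator $A=\mathcal H'(\Phi_b)-g\mu_b$, the excess energy is

$$
\mathcal D\equiv K(\psi)-K(\Phi_b)=2(r_b,v)+(v,Av)+O(g\|v\|_\Sigma^3).
$$

As a form on $\Sigma$, $A=D+g[N'(u_b)+L/4-\mu_b]+O(\epsilon)$. Split $v$ into $\Pi v$ and $v_1=(1-\Pi)v$. The part $\Pi v$ obeys the $g=0$ constraints up to errors $O(g\|v\|+\|v\|^2)$, so the Hessian bound above applies to it. The part $v_1$ contributes at least $c\|v_1\|^2+cg\|v_1\|_\Sigma^2$, because $D+gL/4=(1-g/4)D+gH/4$. The cross term is $O(g\|v\|\|v_1\|)$ and can be absorbed. Hence, for small $v$ and a suitable $c'$,

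$$
(v,Av)\ge cg\|v\|_\Sigma^2,\qquad \mathcal E\equiv\mathcal D+c'g\eta^2\ge cg\left(\|v\|_\Sigma^2+\eta^2\right). \tag{15}
$$

With $\varpi=-\dot\varphi-g\mu_b$, Eq. (1) becomes

$$
\varpi(\Phi_b+v)+i\dot b_k\partial_k\Phi_b+i\dot v=r_b+Av+O(g\|v\|_\Sigma^2), \tag{16}
$$

where the remainder is measured in the dual of $\Sigma$. Differentiating the constraints shows that $(\Phi_b,i\dot v)$ and $(\tau_j,i\dot v)$ are $O(|\dot b|\|v\|)$. Since $A\Phi_b=O(g)$, pairing (16) with $\Phi_b$ gives $\varpi=O(|\dot b|+\epsilon+g\|v\|_\Sigma)$.

Differentiating (12) gives $A\,\partial_j\Phi_b=g(\partial_j\mu_b)\Phi_b+\partial_jr_b$, and phase invariance gives $A(i\Phi_b)=ir_b$. So $(A\tau_j,v)=O(\epsilon\|v\|+g\|v\|^2)$. Pairing (16) with $\tau_j$ now yields

$$
2(\tau_j,i\tau_k)\,\dot b_k=\partial_jK(\Phi_b)+O\!\left(\epsilon\|v\|_\Sigma+g\|v\|_\Sigma^2\right). \tag{17}
$$

The error in (17) is $O(\mathcal E)$, and the matrix on the left is antisymmetric. Since $K(\psi)$ is conserved and $\partial_jK(\Phi_b)=O(\epsilon)$,

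$$
\dot{\mathcal E}=-\dot b_j\,\partial_jK(\Phi_b)=O(\epsilon\mathcal E).
$$

Suppose that at $t=0$

$$
\mathcal E=O(g\eta^2),\qquad |b-b_0|=O(\eta),\qquad h(b_0)\le1-c . \tag{18}
$$

The orbit of (5) is then bounded, because $h\to1$ as $b\to\infty$. Gronwall's inequality and (15) give $\|v\|_\Sigma=O(\eta e^{c\epsilon t})$. By (13), Eq. (17) differs from (5) by $O(\epsilon\eta e^{c\epsilon t})$, and a second use of Gronwall's inequality gives (8). On the stated time interval the error is $O(\sqrt\eta)$, so the representation (14) remains valid. This proves (i), once (18) is established.

We turn to the orbits of (5). At the two ends of the family, Eq. (6) gives

$$
F=\sigma^2n+O(n^{3/2})\quad(n\to0),\qquad F\sim2\sigma(2\gamma-\sigma^2)\sqrt{1-n}\quad(n\to1). \tag{19}
$$

The first expansion is a power series in $\sqrt n$ and may be differentiated.

We claim that $F>0$ in between. At $\theta=0$ we have $0<q\le\gamma s<\sqrt2$, so that $e^{-q}-1+q>q^2/4$. Using $\Delta<\gamma$ and $1-e^{-q}\le q$, we obtain

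$$
\begin{aligned}
e^{-q}F&=(1+\Delta n^2)(e^{-q}-1)+(1+\gamma n)q-\sigma^2m\\
&>\tfrac14q^2+\gamma mq-\sigma^2m=\gamma^2m^{3/2}\left(s-\tfrac34\sqrt m\right)\ge0 .
\end{aligned}
$$

With (19), this shows that $\kappa_c$ is positive and attained.

At fixed $0<n<1$, the minimum of $U$ is at $\theta=0$. Indeed, $e^{-q}\partial_qU$ decreases linearly with $q$, so the minimum lies at $\theta=0$ or $\pi$. With $\varrho=2\sigma\sqrt m$, the difference $U(n,\pi)-U(n,0)$ is a positive multiple of $\varrho\coth\varrho-B$, where

$$
(1+\gamma n)(B-1)=\sigma^2n-\gamma n^2[2-\gamma(1-n)]<\sigma^2m\left(1+\tfrac12\gamma n\right).
$$

The inequality uses $\gamma>\sigma^2/2$. Since $\varrho^2<2$, it follows that

$$
B<1+\tfrac14\varrho^2<1+\tfrac13\varrho^2-\tfrac1{45}\varrho^4\le\varrho\coth\varrho .
$$

An orbit from $b_0$ can reach the centre only if $h$ has the same value at both points, which means $d=d_c$. At that speed,

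$$
h(n,\theta)-h(b_0)=U(n,\theta)-U(n,0)+(1-n^2)\left[R(n_0)-R(n)\right]. \tag{20}
$$

If $\kappa>\kappa_c$, then $R(n_*)<0<R(n_0)$. Expression (20) is then positive on the whole circle $n=n_*$, which the orbit cannot cross. Lowering $d$ only raises this barrier.

If $\kappa<\kappa_c$, then $R>0$ on $(0,1)$. By (19), $R(0)=0$, $R'(0)=\sigma^2$, and $R\to\infty$ as $n\to1$. For large $\Lambda$ we therefore have $R'(n_0)>0$ and $R(n)>R(n_0)$ on $(n_0,1)$. On that interval (20) is negative at $\theta=0$. At the angle $\cos\theta=\sqrt m/2s$, where $q=0$, it equals

$$
\sigma^2m+\kappa n^2(1-n)+(1-n^2)R(n_0)>0 .
$$

Because $e^{-q}\partial_qU$ is decreasing, there is exactly one root $\theta(n)$ between these two angles. At that root $\partial_\theta U>0$, and $\theta(n)\to0$ as $n\to n_0$.

The arcs $\pm\theta(n)$ thus form a closed curve through $b_0$ and $0$. Neither point is a critical point of $h$, since $R'(n_0)>0$ and $\sigma^2\ne2\gamma$. The curve is a periodic orbit, with period

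$$
T_{\rm cyc}=\frac4\epsilon\int_{n_0}^1\frac{n\,dn}{\partial_\theta U(n,\theta(n))}. \tag{21}
$$

The vortex enters behind the beam, at $\theta<0$, and leaves ahead of it.

It remains to show that the ramp produces (18). This needs a separate argument, because the family (4) is singular at the ground state. In terms of the amplitudes $c_k$ of the states $\zeta^k\phi_0/\sqrt{k!}$, the quadratic part of $G/2$ at $\phi_0$ is

$$
\sum_{k\ge1}\left(2^{1-k}-1+\tfrac k4\right)|c_k|^2 .
$$

The coefficient vanishes for both $k=2$ and $k=3$, and is positive otherwise. Fix $f(0)=1$ and replace $c_2,c_3$ by coordinates $X,Y$ defined through

$$
\ln f=c_1\zeta-\tfrac12X\zeta^2-\tfrac13Y\zeta^3+\cdots .
$$

The states (4) have $X=\zeta_v^{-2}$ and $Y=\zeta_v^{-3}$, so they form the cusp $p\equiv Y^2-X^3=0$. We show that the beam selects a smooth branch of nondegenerate energy minima leading out of its tip.

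During the ramp, write the potential as $a\Lambda W$, with $0\le a\le1/\Lambda$. Up to normalization and phase, write $\psi=u+\sqrt g\,\chi$, where $u=f\phi_0$ and $\Pi\chi=0$. We measure $u$ in $\Sigma$ and $\chi$ in the norm $\|\chi\|_*^2=(\chi,(D+gL/4)\chi)$. By the diamagnetic and Sobolev inequalities, this norm controls the $L^4$ norm uniformly in $g$. Then

$$
K/g=\tfrac12+\tfrac12G(u/\|u\|)+\|\chi\|_*^2/\|u\|^2+K_1 .
$$

Here $K_1$ and its derivatives are $O(\sqrt g+\Lambda\eta)$, and at $\chi=0$ we have $K_1=\Lambda\eta\langle L+aW/\epsilon\rangle+O(g)$.

The Hessian is uniformly coercive in all variables except $X$ and $Y$. We eliminate those variables by the implicit function theorem, obtaining

$$
K/g=\tfrac12+\tfrac12G_0(X,Y)+\Lambda\eta\,V(X,Y),
$$

where $G_0$ is the result for $K_1=0$. To first order, $K_1$ is simply evaluated on the unperturbed eliminated state. Hence $V=\langle L+aW/\epsilon\rangle+O(\Lambda^{-1}+\Lambda\eta)$, together with two derivatives.

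In the analysis of this reduced function, $o(1)$ denotes a quantity made small by taking first $\Lambda$ large and then $\eta$ small. Rotational symmetry gives $\nabla V(0)=0$ at $a=0$. Moreover $\partial_aV=\langle W\rangle/\epsilon$ on the exact eliminated state, and $\langle\phi_0,W\zeta^k\phi_0\rangle=\epsilon\sigma^k$. For $|X|+|Y|=O(a)$, it follows that

$$
\nabla V=\nabla V_0+o(1)\,a,\qquad V''=V_0''+o(1),\qquad V_0=|X|^2+2|Y|^2-a\,\mathrm{Re}\left(\sigma^2X+\tfrac23\sigma^3Y\right). \tag{22}
$$

By (11), $G_0$ is the squared norm of a real-analytic vector $\Gamma(X,Y)$ that vanishes on the cusp. Substituting $Y^2=X^3+p$ and its conjugate into the power series gives

$$
\Gamma=p\,\Gamma_1+\bar p\,\Gamma_2+\sum_{i,j\in\{0,1\}}\Gamma_{ij}(X,\bar X)\,Y^i\bar Y^j .
$$

On the cusp, distinct monomials of the last sum become distinct monomials in $\zeta_v^{-1}$ and its conjugate, so that sum vanishes identically. Thus $G_0=|Mp|^2$, where $M(X,Y)$ is a nonnegative real $2\times2$ matrix acting on $p\in\mathbb C=\mathbb R^2$.

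At $X=0$, threefold symmetry gives $f=1+f_3\zeta^3+f_6\zeta^6+\cdots$, with $f_3=-Y/3$. The coefficients of $Z^2w^4$ and $w^6$ in $f(\zeta_1)f(\zeta_2)$ are $(3f_3^2+30f_6)/8$ and $(2f_6-f_3^2)/8$. Hence $G_0(0,Y)\ge c|Y|^4$. As $G_0(0,Y)$ depends only on $|Y|$, $M(0)$ is a positive multiple of the identity, and $M$ is smooth nearby.

After rescaling, the function to be studied is

$$
\tfrac12\Theta|\tilde p|^2+V,\qquad \tilde p=Mp,\quad M(0)=1,\quad \Theta\propto(\Lambda\eta)^{-1}. \tag{23}
$$

The symmetry $\psi(x,y,z)\mapsto\bar\psi(x,-y,z)$ conjugates $X$ and $Y$. It makes $M$ diagonal at real points, and allows us to seek real critical points. The origin is a nondegenerate minimum at $a=0$. For very small $a>0$ it moves to approximately $a(\sigma^2/2,\sigma^3/6)$, which lies inside the region

$$
X\ge0,\qquad Y\ge0,\qquad p\ge0,\qquad X+Y\le(\sigma^2+\sigma^3)a . \tag{24}
$$

Consider any critical point in (24) with $0<a\le1/\Lambda$, and let $\nu=\Theta\tilde p\ge0$. Since $p\le Y^2$, the equations for a critical point are

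$$
2\nu Y[1+o(1)]+4Y=\left[\tfrac23\sigma^3+o(1)\right]a,\qquad 2X=[\sigma^2+o(1)]a+O(\nu X^2+\nu Y^2).
$$

The first gives $0<Y\le[\sigma^3/6+o(1)]a$ and $\nu Y=O(a)$. As $X^2\le\sqrt X\,Y$, the second then gives $X=[\sigma^2/2+o(1)]a$. If $p$ were zero, then $\nu$ would vanish and $Y$ would be of order $a$, contradicting $Y^2=X^3$. So the point is interior to (24). Also $Y\ge X^{3/2}$ gives $\nu=O(a^{-1/2})$.

For a complex variation $\delta=(\delta X,\delta Y)$ at this point,

$$
\tilde p'\delta=Y\left[2\,\delta Y+O(\sqrt a\,|\delta|)\right],\qquad \mathrm{Re}\,\tilde p''(\delta,\delta)=2\,\mathrm{Re}\,(\delta Y)^2+O(a|\delta|^2).
$$

Since $\Theta Y^2\ge[1-o(1)]\nu$, the Hessian of (23) is at least

$$
\nu\left[3|\delta Y|^2-2|\delta Y|^2-O(a)|\delta|^2\right]+V''(\delta,\delta)\ge|\delta|^2 .
$$

The branch can therefore neither leave (24) nor degenerate, and it continues smoothly to $a=1/\Lambda$.

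We obtain stationary states $\Psi_a$ of the full equation at which the constrained Hessian of $K$ is coercive modulo phase. The GP ground state is axisymmetric, and comparing its energy with that of $\phi_0$ shows that it lies within $O(g)$ of $\phi_0$ in $\Sigma$. By local uniqueness it is $\Psi_0$.

The condensate follows this branch when $T$ is large. A related corrected-energy argument for ground states is given in Ref. [17]. In this step only, constants may depend on $g$ and $\epsilon$. Let a prime denote $\partial_a$, and choose phases so that $\langle\Psi_a,\Psi_a'\rangle=0$. Write $\psi=e^{i\varphi}(\Psi_a+v)$, with $(\Psi_a,iv)=0$. The energy $\mathcal D_a=K(\psi)-K(\Psi_a)$ is comparable to $\|v\|_\Sigma^2$, and

$$
\dot{\mathcal D}_a=2\dot a\,(\Lambda W\Psi_a,v)+O(\dot a\|v\|^2).
$$

Differentiating the stationary equation gives $A_a\Psi_a'=\mu_a'\Psi_a-\Lambda W\Psi_a$, where $A_a$ is the linearization at $\Psi_a$ and $\mu_a$ is its chemical potential. Pairing the analogue of (16) with $\Psi_a$ gives $\varpi=O(\|v\|_\Sigma)$. Pairing it with $\Psi_a'$ then gives

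$$
\frac d{dt}(\Psi_a',iv)=-(\Lambda W\Psi_a,v)+O\!\left(\|v\|_\Sigma^2+\dot a\|v\|\right).
$$

For large $c$, the quantity $\mathcal D_a+2\dot a(\Psi_a',iv)+c\dot a^2$ is comparable to $\|v\|_\Sigma^2+\dot a^2$. The terms linear in $v$ with coefficient $\dot a$ cancel in its derivative, so its logarithmic derivative is $O(\dot a)$. As $v=0$ initially, $\|v\|_\Sigma=O(1/T)$ throughout the ramp. It is therefore enough to verify (18) for $\Psi=\Psi_{1/\Lambda}$.

Let $\eta\to0$ at fixed $\Lambda$. Then $\Theta\to\infty$ while $\nu$ stays bounded, so $p\to0$. Thus $\Psi$ approaches the family (4), with $n\sim X\sim\sigma^2/2\Lambda$. It has a representation (14), with $b>0$ by reflection symmetry and $Y>0$.

As $\Psi$ is stationary, $\dot b=\dot v=0$ in (16). Pairing that equation with $v$ gives $(v,Av)=O(\epsilon\|v\|_\Sigma+g\|v\|_\Sigma^3)$. By (15), $\|v\|_\Sigma=O(\eta)$ and $\mathcal E=O(g\eta^2)$. Equation (17) now gives $\nabla h=O(\eta)$ at $d=-\Lambda$, where

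$$
h(n,0)=1-\sigma^2n+\Lambda n^2+O(n^{3/2}).
$$

This function is uniformly convex on $[\sigma^2/4\Lambda,\sigma^2/\Lambda]$. Its unique critical point there defines $n_0$, and hence $b_0$. It follows that $|b-b_0|=O(\eta)$ and $h(b_0)\le1-\sigma^4/8\Lambda$. The change of speed alters $\mathcal E$ by $O(\epsilon\|v\|_\Sigma)=O(g\eta^2)$ and cannot increase $h(b_0)$. This establishes (18).

The statements for unlimited times follow from conservation laws. For $t\ge0$ we have

$$
K=\omega\langle D\rangle+(1-\omega)\langle H\rangle+\tfrac g2I+\langle W\rangle\le\tfrac g2+O(\epsilon).
$$

Along any sequence of such states with $\eta\to0$, we therefore have $\langle D\rangle\to0$ and $\limsup(\langle H\rangle/2+I)\le1$. A subsequence converges weakly in $\Sigma$, and strongly in $L^2$ and $L^4$, to an LLL state with $G\le0$. By (11) this limit is a zero of $G$. Then $\langle H\rangle$ also converges, so the convergence is strong in $\Sigma$. This proves (ii).

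Removing the beam after half a period lowers $K$, and $\langle L\rangle=1+O(\eta)$ is conserved afterwards. The only zero of $G$ with unit angular momentum is the central vortex, which completes (iii).

For (iv), suppose that $\langle L\rangle$ reached $n_*^2$. By (ii), the representation (14) would then apply with $n=n_*+o(1)$. Equations (13) and (15) would give $h(b)\le h(b_0)+O(\eta)$, contradicting the barrier (20). The proof is complete.

These results show where the two-state model succeeds and where it fails. As $\Lambda\to\infty$, the critical speed (9) tends to $\omega_0+\epsilon\Delta$. By (13), this is the energy difference between the vortex and the ground state, including the shift due to the beam, as predicted in Refs. [5,6].

However, a superposition of those two states with vortex fraction $n_v$ has

$$
K=\tfrac g2+\tfrac g4\,n_v(1-n_v)+O(\epsilon+g^2).
$$

The model thus has a barrier of height $g/16$, and forbids cycling throughout the range $g^2\ll\epsilon\ll g$ in which we have proved that it occurs. Equation (11) identifies this barrier as the energy $g|\langle\zeta\rangle|^2/4$ of a displaced centre of mass. The true condensate avoids it by remaining centred, and meets only the barrier $\beta g^2(\ell-\ell^{3/2})$, of height $4\beta g^2/27$. This is consistent with the finding in Ref. [6] that the model barrier had to be lowered by hand to match the simulations.

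In conclusion, we have proved that conservative GP dynamics can take a weakly interacting condensate from its ground state to a central vortex and repeat the cycle, at any trap anisotropy. The motion follows the integrable system (5), the critical speed is given by (9), and complete cycling sets in at the beam height (10). A proof at strong coupling, and the question of whether the cycling eventually decays, remain open.

---

[1] K. W. Madison, F. Chevy, W. Wohlleben, and J. Dalibard, Phys. Rev. Lett. **84**, 806 (2000).

[2] K.-P. Marzlin and W. Zhang, Phys. Rev. A **57**, 4761 (1998).

[3] S. Sinha and Y. Castin, Phys. Rev. Lett. **87**, 190402 (2001).

[4] B. Damski, Z. P. Karkuszewski, K. Sacha, and J. Zakrzewski, arXiv:quant-ph/0107020.

[5] B. M. Caradoc-Davies, R. J. Ballagh, and P. B. Blakie, Phys. Rev. A **62**, 011602(R) (2000).

[6] B. M. Caradoc-Davies, R. J. Ballagh, and K. Burnett, Phys. Rev. Lett. **83**, 895 (1999).

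[7] G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999); R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602 (2000); M. S. Hussein and O. K. Vorov, arXiv:cond-mat/0112494.

[8] O. K. Vorov, P. Van Isacker, M. S. Hussein, and K. Bartschat, Phys. Rev. Lett. **95**, 230406 (2005).

[9] A. Biasi, P. Bizoń, B. Craps, and O. Evnin, Phys. Rev. A **96**, 053615 (2017).

[10] P. Gérard, P. Germain, and L. Thomann, Arch. Ration. Mech. Anal. **231**, 1073 (2019).

[11] M. Linn and A. L. Fetter, Phys. Rev. A **60**, 4910 (1999).

[12] G. M. Kavoulakis, arXiv:cond-mat/0410149.

[13] M. Linn, M. Niemeyer, and A. L. Fetter, Phys. Rev. A **64**, 023602 (2001); M. I. Parke, N. K. Wilkin, J. M. F. Gunn, and A. Bourne, arXiv:0707.3065; G. Eriksson, J. Bengtsson, G. M. Kavoulakis, and S. M. Reimann, arXiv:1910.11461.

[14] R. Carles, Commun. Math. Sci. **9**, 937 (2011). We use global well-posedness in $\Sigma$ of the defocusing cubic equation in three dimensions, for a time-dependent potential that is smooth and at most quadratic in space.

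[15] In this limit the unstirred energies at $\ell=0$ and $\ell=1$ agree with Ref. [12], where a second-order barrier was anticipated from expansions about those two points. The slopes given there differ from those that follow from Eq. (13).

[16] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

[17] S. Bachmann and S. Schraven, arXiv:2611.02231.
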